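\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\section}[runin]{\normalfont\bfseries}{\thesection.}{.55em}{}[.]
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.55em}{}[.]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\numberwithin{equation}{section}
\title{\bfseries\large OPTIMAL INCREASING STABILITY FOR INVERSE POTENTIAL SCATTERING WITH AN UNKNOWN EXTERIOR TAIL}
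\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a real potential in the three-dimensional Schr\"odinger equation from Dirichlet data on a sphere, measured for wavenumbers in $[K_0,K]$, when the potential outside the sphere is also unknown.
For bounded short-range potentials whose difference is bounded in $H^s$ inside the sphere, we bound the interior $L^2$ error by $C(\eps^{2s/(2s+3)}+K^{-s})$, where $\eps$ is the data error in operator norm.
A matching lower bound holds for all $\eps\ge e^{-K}$.
For smoother potentials we improve the logarithmic estimate of Qiu, Xu, and Zhao.
We also show that exact data on an arbitrarily short arc determine the potential in the whole space.
The main tools are Green's formula at the interior Dirichlet eigenvalues and an exact sum rule for modulated eigenfunctions.
\end{abstract}

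\section{Introduction and main results}
If a potential extends beyond the measurement sphere, the Neumann trace of a scattered wave cannot be computed from its Dirichlet trace by solving the free exterior problem.
Green's formula then contains an unknown boundary term.
This term disappears at wavenumbers in the interior Dirichlet spectrum.
We show that these wavenumbers alone yield the optimal rate of increasing stability.

Consider
\begin{equation}\label{eq:model}
 (-\Delta+V-k^2)u_V=0\quad\text{in }\R^3,\qquad
 u_V(x,k,d)=e^{ikx\cdot d}+u_V^s(x,k,d),
\end{equation}
with $k>0$, $d\in\Sph$, and $u_V^s$ outgoing.
The potentials belong to
\[
 \cV_{m,Q}=\{V\text{ real and measurable}:\ |V(x)|\le Q\ip x^{-m}\},
 \qquad \ip x=(1+|x|^2)^{1/2}.
\]
Let $\mu$ be surface measure on $\Sph$, normalized to have mass one.
Denote by $U_V(k)g$ the total field generated by the incident wave
\[
 \cH(k)g(x)=\int_{\Sph}e^{ikx\cdot d}g(d)\dd\mu(d),\qquad g\in L^2(\Sph).
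\]
The operator $U_V(k)$ is defined in the whole short-range class $m>1$, and for $m>2$ its kernel is $u_V(x,k,d)$; see Section~\ref{sec:direct}.

We write $B_r=\{|x|<r\}$, $B=B_R$, and $q=V_1-V_2$.
The spaces $H^t(B)$ are restriction spaces, and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\dd x$.
The data error on the band $[K_0,K]$ is measured by
\begin{align}
 \eps&=\sup_{K_0\le k\le K}k\norm{U_{V_1}(k)-U_{V_2}(k)}_{L^2(\Sph)\to L^2(\partial B)},\label{eq:eps}\\
 \eps_2&=\sup_{K_0\le k\le K}k\norm{u_{V_1}^s(\cdot,k,\cdot)-u_{V_2}^s(\cdot,k,\cdot)}_{L^2(\partial B\times\Sph)}.\label{eq:eps2}
\end{align}
Qiu, Xu, and Zhao \cite{QXZ} use the quantity $\eps_{\rm N}$ obtained by replacing the mean over $d$ in \eqref{eq:eps2} with a supremum.
Thus $\eps\le\eps_2\le\eps_{\rm N}$.
Constants depend only on the parameters fixed in each statement, and never on $K$ or on the potentials.

\subsection{Optimal increasing stability}
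\begin{theorem}\label{thm:main}
Fix $m>1$ and $s,R,Q,K_0>0$.
If $V_1,V_2\in\cV_{m,Q}$, $\norm q_{H^s(B)}\le Q$, and $K>K_0$, then
\begin{equation}\label{eq:main}
 \norm q_{L^2(B)}\le C\left(\eps^{\frac{2s}{2s+3}}+K^{-s}\right).
\end{equation}
\end{theorem}

No derivative of the individual potentials is required, no smoothness is assumed outside $B$, and there is no threshold on $K_0$.
Let $\Omega(K,\delta)$ be the supremum of $\norm q_{L^2(B)}$ over the pairs in Theorem~\ref{thm:main} with $\eps\le\delta$.

\begin{theorem}\label{thm:lower}
Fix $m>1$ and $s,R,Q,K_0>0$.
There is $c>0$ such that, for $K\ge K_0+1$ and $0<\delta\le e^{-1}$,
\begin{equation}\label{eq:lower}
 \Omega(K,\delta)\ge c\left\{\delta^{\frac{2s}{2s+3}}+\Bigl(K+\log\frac1\delta\Bigr)^{-s}\right\}.
\end{equation}
Under the stronger constraint $\eps_2\le\delta$, the same bound holds with $\frac{2s}{2s+1}$ in place of $\frac{2s}{2s+3}$.
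The examples are smooth and supported in $B_{R/2}$, and they are uniformly bounded in $C^s$ when $s$ is an integer.
\end{theorem}

The two theorems determine the modulus of continuity up to constants:
\begin{equation}\label{eq:sharp}
 \Omega(K,\delta)\asymp\delta^{\frac{2s}{2s+3}}+K^{-s}
 \qquad\text{for }e^{-K}\le\delta\le e^{-1}.
\end{equation}

\subsection{Logarithmic stability and global uniqueness}
For an integer $\sigma\ge0$, put $\norm V_{C^\sigma_m}=\sum_{|\alpha|\le\sigma}\sup\ip x^m|\partial^\alpha V|$.
For $K\ge1$ and $0<\delta\le e^{-1}$, put
\[
 L=\log\frac1\delta,\qquad \Lambda=\frac{\log(e+KL)}{KL}.
\]

\begin{theorem}\label{thm:log}
Fix $m>2$, an integer $\sigma\ge2$, and $s,R,Q>0$.
Fix $K_0$ above a threshold depending only on $m,\sigma,Q$.
Let $V_1,V_2$ be real with $\norm{V_j}_{C^\sigma_m}\le Q$ and $\norm q_{H^s(B)}\le Q$.
If $K\ge K_0+1$ and $\eps_2\le\delta\le e^{-1}$, then
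\begin{equation}\label{eq:log}
 \norm q_{L^2(B)}\le C\left(\delta+\Lambda^{\frac{2\sigma+1}{4}}\right)^{\frac{2s}{2s+1}}.
\end{equation}
\end{theorem}

For $s=\sigma$ the right side is comparable to $\delta^{2s/(2s+1)}+\Lambda^{s/2}$.
The exponent of $\delta$ is optimal by Theorem~\ref{thm:lower}.
We do not know whether the exponent of $\Lambda$ is optimal; see Section~\ref{sec:discussion}.

\begin{theorem}\label{thm:arc}
Let $m>2$ and $V_1,V_2\in\cV_{m,Q}$.
Let $\Gamma\subset\R^3$ be a regular $C^1$ arc and $I\subset(0,\infty)$ an interval, both of positive length.
If $u_{V_1}^s(x,k,d)=u_{V_2}^s(x,k,d)$ for all $x\in\Gamma$, $k\in I$, and $d\in\Sph$, then $V_1=V_2$ almost everywhere in $\R^3$.
\end{theorem}

\subsection{Previous work}
The closest result is \cite[Theorem~1.2]{QXZ}.
For $m>\frac52$, individual potentials bounded in a weighted $C^{2,\beta}$ norm, and large $K_0$, it gives
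\begin{equation}\label{eq:QXZ}
 \norm q_{L^2(B)}\le C\left(K^{\frac1{2s+1}}\delta+\Lambda^{\frac{2s}{2s+1}}\right),\qquad\delta=\eps_{\rm N}.
\end{equation}
Those hypotheses force $q\in H^2(B)$, so the relevant range is $s\ge2$.
The remainder in \eqref{eq:QXZ} has exponent less than one for every $s$, whereas \eqref{eq:main} reaches the optimal $K^{-s}$ in a much larger class.
The case $\sigma=2$ of Theorem~\ref{thm:log} implies \eqref{eq:QXZ}, because $\delta^{2s/(2s+1)}\le K^{1/(2s+1)}\delta$ if $\delta\ge K^{-1}$ and $\delta\le C\Lambda$ otherwise.
Theorem~\ref{thm:arc} extends \cite[Theorem~1.1]{QXZ}, which requires the whole sphere, a weighted $C^1$ bound with $m>\frac52$, and a band of high wavenumbers.

Multi-wavenumber stability for compactly supported potentials was established by Bao, Zhai, and Zhao \cite{BZZ}; a fractional analogue appears in \cite{QXZfrac}.
High-frequency estimates for compactly supported potentials or for the Dirichlet-to-Neumann map include \cite{ABDG,IsaevNear,IsaevNovikov,Isakov,LST}.
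None of these has an unknown exterior.
Instability constructions go back to Mandache \cite{Mandache}; see \cite{IsaevInst,KUW} for their dependence on frequency.
Our first example uses Mandache's angular oscillation.

Recovery from boundary data at Dirichlet eigenvalues is the theme of the multidimensional Borg--Levinson theorem \cite{ChoulliStefanov,Isozaki}.
Here neither the eigenvalues nor the eigenfunctions are measured; they serve only as test functions.
Our sum rule is a spectral form of the energy identity for the characteristic Cauchy problem \cite{Hormander}, and the underlying change of variables is familiar from Rossby modes in a basin \cite{LH}.
Lemma~\ref{lem:Phi}(i) uses the angular splitting of velocity averaging \cite{GLPS}.
For Theorems~\ref{thm:log} and~\ref{thm:arc} we take from \cite{QXZ} the modulated field, its half-ray limit, the integration along chords, and the harmonic-measure estimate.
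The proof of Theorem~\ref{thm:arc} also uses Tuy's cone-beam identity \cite{Tuy}.

Section~\ref{sec:direct} collects the direct estimates, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Theorems~\ref{thm:log} and~\ref{thm:arc} are proved in Section~\ref{sec:complex}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.
Section~\ref{sec:discussion} describes what remains open.
Three technical proofs are deferred to the appendices.

\section{Real- and complex-frequency estimates}\label{sec:direct}
Let $R_0(z)$ be convolution with $e^{iz|x|}/(4\pi|x|)$, and let $L^{2,p}$ have norm $\norm{\ip x^pf}_{L^2}$.
We use two classical facts \cite{Agmon,Kato}.
First, for $p>\frac12$ and real $|k|\ge1$,
\begin{equation}\label{eq:agmon}
 \norm{R_0(k)}_{L^{2,p}\to L^{2,-p}}+\norm{\cH(k)}_{L^2(\Sph)\to L^{2,-p}}\le C_p|k|^{-1}.
\end{equation}
The bound on $\cH$ follows from that on $R_0$, since $R_0(k)-R_0(-k)=\frac{ik}{2\pi}\cH(k)\cH(k)^*$.
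Second, if $V\in\cV_{m,Q}$ and $1<2p\le m$, then $I+R_0(k)V$ is invertible on $L^{2,-p}$ for every $k>0$.
We define $U_V(k)=(I+R_0(k)V)^{-1}\cH(k)$.
For $m>2$ we may also take $p<m-\frac32$, and then $u_V^s=-(I+R_0(k)V)^{-1}R_0(k)(Ve^{ikx\cdot d})$.

By \cite{Rychkov}, one extension operator is bounded from $H^t(B)$ to $H^t(\R^3)$ for all real $t$.
Hence the usual interpolation inequalities hold on $B$.
In particular,
\begin{equation}\label{eq:interp}
 \norm f_{L^2(B)}\le C\norm f_{H^{-t}(B)}^{\frac s{s+t}}\norm f_{H^s(B)}^{\frac t{s+t}},\qquad s,t>0.
\end{equation}

\subsection{Herglotz waves}
\begin{lemma}\label{lem:real}
Let $m>1$.
There is $\kappa_0\ge1$ such that, for $V\in\cV_{m,Q}$, $k\ge\kappa_0$, and $k\le\omega\le k+Q/k$,
\[
 \norm{U_V(k)-\cH(\omega)}_{L^2(\Sph)\to H^j(B)}\le Ck^{j-2},\qquad j=0,1.
\]
\end{lemma}
\begin{proof}
Take $p=m/2$ and $\norm g=1$.
For large $k$, \eqref{eq:agmon} and a Neumann series show that $w=(U_V(k)-\cH(k))g$ satisfies $\norm w_{L^{2,-p}}\le Ck^{-2}$.
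Since $-\Delta w=k^2w-VU_V(k)g$, the Caccioppoli inequality gives $\norm{\nabla w}_{L^2(B)}\le Ck^{-1}$.
Finally, $\partial_k\cH(k)g=\sum_lix_l\cH(k)(d_lg)$ has $H^j(B)$ norm at most $Ck^{j-1}$, and we integrate this from $k$ to $\omega$.
\end{proof}

\subsection{Modulated fields}
Fix $\chi_0\in C_c^\infty(\R)$ equal to one on $[0,1]$.
Let $\fm_{k,\varrho}$ be the Fourier transform of $\chi_0(|x|/\varrho)e^{ik|x|}/(4\pi|x|)$.
If $f$ is supported in $B_{\varrho-R}$, then $R_0(k)f=\fm_{k,\varrho}(D)f$ in $B$.
For real $k\ne0$,
\begin{equation}\label{eq:mult}
 |\fm_{k,\varrho}(\xi)|\le\frac C{\bigl||\xi|^2-k^2\bigr|+|k|/\varrho},\qquad
 \int_{\Sph}|\fm_{k,\varrho}(\xi+kd)|^2\dd\mu(d)\le\frac{C\varrho}{k^2|\xi|}.
\end{equation}
Indeed, $2i|\xi|\fm_{k,\varrho}(\xi)=F(k+|\xi|)-F(k-|\xi|)$, where $F(\lambda)=\int_0^\infty\chi_0(t/\varrho)e^{i\lambda t}\dd t$ satisfies $|F^{(j)}(\lambda)|\le C(\varrho^{-1}+|\lambda|)^{-1-j}$ for $j=0,1$.
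Use $j=0$ if $|\xi|\ge|k|/2$, and the mean value theorem otherwise.
The second bound follows because $|\xi+kd|^2-k^2$ is uniformly distributed on an interval of length $4|k||\xi|$.

As in \cite{QXZ}, for $\operatorname{Im}z\ge0$ put
\[
 \cG_{z,d}f(x)=\int_{\R^3}\frac{e^{iz(|x-y|-(x-y)\cdot d)}}{4\pi|x-y|}f(y)\dd y,
 \qquad\mathcal D_\kappa=\{\operatorname{Im}z>0,\ |z|>\kappa\}.
\]
The exponential has modulus at most one, and $(-\Delta-2iz\,d\cdot\nabla)\cG_{z,d}f=f$.

\begin{lemma}\label{lem:complex}
Let $m>2$, and let $V$ be real with $\norm V_{C^\sigma_m}\le Q$.
There is $\kappa=\kappa(m,\sigma,Q)\ge1$ such that $a=-\cG_{z,d}(V+Va)$ has a solution $a_{V,d}(z)$ for $z\in\overline{\mathcal D_\kappa}$.
With values in $H^\sigma(B)$, it is continuous on $\overline{\mathcal D_\kappa}$ and holomorphic in $\mathcal D_\kappa$.
It equals $e^{-ikx\cdot d}u_V^s$ for $z=k\ge\kappa$, and
\begin{equation}\label{eq:apriori}
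 \sup_d\norm{a_{V,d}(z)}_{H^\sigma(B)}+\norm{a_{V,\cdot}(z)}_{L^2(\Sph;H^{\sigma+1/2}(B))}\le C|z|^{-1}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:fields}.

\section{Stability from the Dirichlet eigenvalues}\label{sec:main}
Let $V_1,V_2\in\cV_{m,Q}$ with $m>1$, and put $W=V_1+Q$, so that $0\le W\le2Q$.
Choose a real orthonormal basis of $L^2(B)$ satisfying
\[
 (-\Delta+W)\phi_n=\omega_n^2\phi_n,\qquad\phi_n|_{\partial B}=0,\qquad\omega_n>0.
\]
Give $H_0^1(B)$ the norm $\norm h_1^2=\int_B(|\nabla h|^2+W|h|^2)$, and give $H^{-1}(B)$ the dual norm $\norm\cdot_{-1}$.
These are equivalent to the usual norms, uniformly in $W$.
The following standard bounds are proved in Appendix~\ref{app:fields}.

\begin{lemma}\label{lem:eigen}
For $A\ge1$ and $x\in B$,
\[
 \sum_{\omega_n\le A}|\phi_n(x)|^2\le CA^3,\qquad
 \sum_{\omega_n\le A}|\nabla\phi_n(x)|^2\le CA^5.
\]
Moreover, $\norm{\partial_\nu\phi_n}_{L^2(\partial B)}\le C(1+\omega_n)$.
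\end{lemma}

\subsection{The sum rule}
For $f\in L^2(B)$ and $A\ge0$, define
\begin{align*}
 E_n(f)&=\int_{\Sph}\Bigl|\int_Bf\phi_ne^{i\omega_nx\cdot d}\dd x\Bigr|^2\dd\mu(d),\\
 \Phi_f(A)&=\int_{\Sph}\min_{h\in H_0^1(B)}\Bigl\{\norm{f-2iA\,d\cdot\nabla h}_{-1}^2+\norm h_1^2\Bigr\}\dd\mu(d).
\end{align*}
The numbers $E_n$ will be controlled by the data, while $\Phi_f$ can be estimated by choosing test functions.
The next identity connects the two.

\begin{lemma}\label{lem:sum}
For $A\ge0$,
\begin{equation}\label{eq:sum}
 \Phi_f(A)=\sum_n\frac{E_n(f)}{\omega_n^2+A^2}.
\end{equation}
In particular, $\norm f_{-1}^2=\sum_n\omega_n^{-2}E_n(f)$.
\end{lemma}
\begin{proof}
Define $M_d$ on $H_0^1(B)$ by $\ip{M_dh,g}_1=\int_B2i(d\cdot\nabla h)\overline g$.
This operator is self-adjoint, compact, and injective, so it has an orthonormal basis of eigenvectors with nonzero real eigenvalues.
The equation $M_dh=\omega^{-1}h$ reads $(-\Delta+W)h=2i\omega\,d\cdot\nabla h$.
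Equivalently, $\phi=e^{i\omega x\cdot d}h$ is a Dirichlet eigenfunction of $-\Delta+W$ with eigenvalue $\omega^2$.

Let $h,h'$ correspond to real eigenfunctions $\phi,\phi'$ with the same $\omega$.
Then
\[
 \ip{h,h'}_1=\omega\ip{M_dh,h'}_1=2\omega^2\int_B\phi\phi'+2i\omega\int_B\phi'\,d\cdot\nabla\phi.
\]
The last integral vanishes, because $(x\cdot d)\phi\in H^2\cap H_0^1$ and $(-\Delta+W-\omega^2)((x\cdot d)\phi)=-2d\cdot\nabla\phi$.
Thus the functions
\[
 e_n^\pm=\frac{e^{\mp i\omega_nx\cdot d}\phi_n}{\sqrt2\,\omega_n}
\]
form an orthonormal basis of $H_0^1(B)$, with $M_de_n^\pm=\pm\omega_n^{-1}e_n^\pm$.

Let $v\in H_0^1(B)$ represent $f$, so that $\ip{v,g}_1=\int_Bf\overline g$.
The expression to be minimized is $\norm{v-AM_dh}_1^2+\norm h_1^2$.
Its minimum is attained at $h=AM_d(I+A^2M_d^2)^{-1}v$ and equals
\[
 \sum_{n,\pm}\frac{|\ip{v,e_n^\pm}_1|^2}{1+A^2\omega_n^{-2}}
 =\frac12\sum_{n,\pm}\frac1{\omega_n^2+A^2}\Bigl|\int_Bf\phi_ne^{\pm i\omega_nx\cdot d}\dd x\Bigr|^2.
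\]
Integration in $d$ gives \eqref{eq:sum}.
\end{proof}

\subsection{Upper and lower bounds for the minimum}
\begin{lemma}\label{lem:Phi}
Let $0<\eta<1$ and $f\in L^2(B)$.
\begin{enumerate}
\item[(i)] For $A>0$, $\Phi_f(A)\le C\eta\norm f_{-1}^2+C\eta^{-5}A^{-2}\norm f_{L^2(B)}^2$, with $C=C(R,Q)$.
\item[(ii)] There is $A_\eta=A_\eta(R,Q)$ such that $\norm f_{-1}^2\le\eta A^2\Phi_f(A)$ for $A\ge A_\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By equivalence of norms, we may assume $W=0$.

(i) Solve $-\Delta v=f$ in $B$ with $v\in H^2\cap H_0^1$, extend $v$ to $\widetilde v$ on $\R^3$, and put $F=-\Delta\widetilde v$.
Then $F=f$ in $B$, and
\[
 \alpha:=\norm{|D|^{-1}F}_{L^2}\le C\norm f_{-1},\qquad\beta:=\norm F_{L^2}\le C\norm f_{L^2(B)}.
\]
Define $h_d$ by $\widehat h_d=-\mathbf1_{\{|d\cdot\xi|\ge\eta|\xi|\}}\widehat F/(2A\,d\cdot\xi)$.
For $\xi\ne0$, the set of excluded directions has measure $\eta$.
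Therefore
\begin{gather*}
 \int_{\Sph}\norm{|D|^{-1}(F-2iA\,d\cdot\nabla h_d)}_{L^2}^2\dd\mu(d)=\eta\alpha^2,\\
 \norm{h_d}_{L^2}\le\frac\alpha{2A\eta},\qquad\norm{\nabla h_d}_{L^2}\le\frac\beta{2A\eta}.
\end{gather*}
On $B$ put $\chi=\min\{1,A(R-|x|)\}$ and $\Sigma=\{\chi<1\}$.
Radial integration gives $\norm{h_d}_{L^2(\partial B_r)}^2\le2\norm{h_d}_{L^2}\norm{\nabla h_d}_{L^2}$ for every $r$.
Hence $A^2\norm{h_d}_{L^2(\Sigma)}^2\le\alpha\beta/(A\eta^2)$.
The function $\chi h_d$ belongs to $H_0^1(B)$, and
\[
 \norm{\chi h_d}_1\le\norm{\nabla h_d}_{L^2}+A\norm{h_d}_{L^2(\Sigma)},\qquad
 \norm{2iA\,d\cdot\nabla((1-\chi)h_d)}_{-1}\le2A\norm{h_d}_{L^2(\Sigma)}.
\]
Using it as a competitor, we obtain
\[
 \Phi_f(A)\le C\Bigl(\eta\alpha^2+\frac{\beta^2}{A^2\eta^2}+\frac{\alpha\beta}{A\eta^2}\Bigr)
 \le C\Bigl(\eta\alpha^2+\frac{\beta^2}{A^2\eta^5}\Bigr).
\]

(ii) Otherwise there are $A_j\to\infty$ and $f_j$ with $\norm{f_j}_{-1}=1$ and $A_j^2\Phi_{f_j}(A_j)\le\eta^{-1}$.
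Multiplying the minimizers by $2iA_j$ gives a bounded sequence $g_j$ in $L^2(\Sph;H_0^1(B))$ such that
\[
 f_j-d\cdot\nabla g_j(d)\to0\quad\text{in }L^2(\Sph;H^{-1}(B)).
\]
After averaging in $d$, we see that $f_j$ differs from a bounded sequence in $L^2(B)$ by $o(1)$ in $H^{-1}(B)$.
A subsequence therefore converges in $H^{-1}(B)$ to some $f\in L^2(B)$ with $\norm f_{-1}=1$.
Taking a weak limit of $g_j$ gives $f=d\cdot\nabla g(d)$ for almost every $d$, with $g(d)\in H_0^1(B)$.
This identity persists after extension by zero, so $\widehat{\mathbf1_Bf}$ vanishes on $d^\perp$ for almost every $d$.
By continuity it vanishes everywhere, a contradiction.
\end{proof}

\subsection{Green's formula at the eigenvalues}
From now on, $E_n=E_n(q)$ and $\Phi=\Phi_q$.

\begin{proposition}\label{prop:block}
There are $\kappa_1,C_1\ge1$, depending only on $m,R,Q,K_0$, such that
\begin{equation}\label{eq:block}
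 \sum_{\substack{A\le\omega_n<2A\\ \omega_n\le K}}E_n\le C_1\bigl(A^3\eps^2+A\Phi(A)\bigr),\qquad A\ge\kappa_1.
\end{equation}
\end{proposition}
\begin{proof}
Let $J$ be the set of indices in the sum, and put $k_n=(\omega_n^2-Q)^{1/2}$.
Choose $\kappa_1$ so that $k_n\ge\max\{K_0,\kappa_0,A/2\}$ for $n\in J$.
Then $k_n\in[K_0,K]$ and $(-\Delta+V_1-k_n^2)\phi_n=0$.

For $\norm g_{L^2(\Sph)}=1$, the function $w=(U_{V_1}(k_n)-U_{V_2}(k_n))g$ belongs to $H^2(B)$ and solves $(-\Delta+V_1-k_n^2)w=-qU_{V_2}(k_n)g$.
Since $\phi_n$ vanishes on $\partial B$, Green's formula does not involve $\partial_\nu w$:
\begin{equation}\label{eq:green}
 \int_Bq\phi_n\,U_{V_2}(k_n)g\dd x=-\int_{\partial B}w\,\partial_\nu\phi_n\dd S.
\end{equation}
By \eqref{eq:eps} and Lemma~\ref{lem:eigen}, the right side is at most $C\eps$ in modulus.
Put $T_n=U_{V_2}(k_n)-\cH(\omega_n)$, and define a seminorm on $L^2(B)$ by
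\[
 \mathcal N(f)^2=\sum_{n\in J}\ \sup_{\norm g=1}\Bigl|\int_Bf\phi_nT_ng\dd x\Bigr|^2.
\]
We have $E_n^{1/2}=\sup_{\norm g=1}|\int_Bq\phi_n\cH(\omega_n)g|$, and $\#J\le CA^3$ by Lemma~\ref{lem:eigen}.
Consequently
\[
 \sum_{n\in J}E_n\le CA^3\eps^2+2\mathcal N(q)^2.
\]

We bound $\mathcal N$ in two ways.
Lemmas~\ref{lem:real} and~\ref{lem:eigen} give
\[
 \mathcal N(f)^2\le CA^{-4}\sum_{n\in J}\norm{f\phi_n}_{L^2}^2\le CA^{-1}\norm f_{L^2}^2.
\]
Alternatively, write $f=-\Delta v$ with $v\in H_0^1(B)$ and $\norm{\nabla v}_{L^2}\le C\norm f_{-1}$.
Since $\phi_nT_ng\in H_0^1(B)$, integration by parts gives
\[
 \mathcal N(f)^2\le C\sum_{n\in J}\int_B|\nabla v|^2\bigl(A^{-4}|\nabla\phi_n|^2+A^{-2}|\phi_n|^2\bigr)\le CA\norm f_{-1}^2.
\]
Choose a direction $d$ for which the minimum defining $\Phi(A)$ does not exceed its mean, and let $h$ be the minimizer.
Apply the first bound to $2iA\,d\cdot\nabla h$ and the second to $q-2iA\,d\cdot\nabla h$.
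This yields $\mathcal N(q)^2\le CA\Phi(A)$.
\end{proof}

\subsection{Absorption and interior stability}
The following inequality requires no smoothness of $q$.

\begin{proposition}\label{prop:neg}
For $0<N\le K$,
\begin{equation}\label{eq:neg}
 \norm q_{H^{-1}(B)}\le C\bigl(N^{1/2}\eps+N^{-1}\norm q_{L^2(B)}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Put $\kappa_2=\max\{\kappa_1,4C_1\}$.
The claim is trivial if $N\le\kappa_2$ or $q=0$ in $B$, so assume otherwise.
Define
\[
 S=\sum_{\omega_n<\kappa_2}E_n,\qquad T=2C_1N\eps^2+2\Phi(N),\qquad
 \Psi=\sup_{A\ge\kappa_2}\frac{\Phi(A)}{A^{-2}S+T}.
\]
By \eqref{eq:sum}, $T>0$ and $\Phi(A)\le\Phi(0)$, so $\Psi$ is finite.
Split \eqref{eq:sum} into three ranges.
The terms with $\omega_n<\kappa_2$ contribute at most $A^{-2}S$, and those with $\omega_n>N$ at most $2\Phi(N)$.
Apply \eqref{eq:block} to the remaining terms at the scales $A_j=2^j\kappa_2\le N$.
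This gives
\[
 \Phi(A)\le A^{-2}S+T+C_1\sum_j\frac{A_j\Phi(A_j)}{A_j^2+A^2}.
\]
Each summand satisfies
\[
 \frac{A_j\Phi(A_j)}{A_j^2+A^2}\le\Psi\,\frac{A_j(A_j^{-2}S+T)}{A_j^2+A^2}\le\frac\Psi{A_j}(A^{-2}S+T).
\]
Thus $\Psi\le1+2C_1\Psi/\kappa_2$, and so $\Psi\le2$.

Next we remove $S$, for which no data have been used.
By Lemma~\ref{lem:sum}, $S\le\kappa_2^2\norm q_{-1}^2$.
Apply Lemma~\ref{lem:Phi}(ii) with $\eta=(2\kappa_2)^{-2}$ and $A=\max\{A_\eta,\kappa_2\}$:
\[
 \norm q_{-1}^2\le2\eta S+2\eta A^2T\le\tfrac12\norm q_{-1}^2+CT.
\]
Hence $\norm q_{-1}^2\le CN\eps^2+C\Phi(N)$.
Lemma~\ref{lem:Phi}(i), with a sufficiently small new value of $\eta$, gives \eqref{eq:neg} after one more absorption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combining \eqref{eq:neg} with \eqref{eq:interp} for $t=1$, we get
\[
 \norm q_{L^2(B)}\le C\bigl(N^{3/2}\eps+\norm q_{L^2(B)}\bigr)^{\frac s{s+1}}\bigl(N^{-s}\bigr)^{\frac1{s+1}}.
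\]
Young's inequality gives $\norm q_{L^2(B)}\le C(N^{3/2}\eps+N^{-s})$ for all $0<N\le K$.
Take $N=\min\{K,\eps^{-2/(2s+3)}\}$.
\end{proof}

\section{Finite-band continuation and global uniqueness}\label{sec:complex}
\subsection{A transport estimate}
Assume the hypotheses of Theorem~\ref{thm:log}, with $K_0\ge2\kappa$ and $\kappa$ from Lemma~\ref{lem:complex}.
Put
\[
 \rho_j=2iz\,a_{V_j,d}(z),\qquad\rho=\rho_1-\rho_2,\qquad P(z)=\norm\rho_{L^2(\partial B\times\Sph)}.
\]
We do not expand the individual fields in powers of $1/z$.
Instead we bound the error in the transport equation by the unknown difference itself.

\begin{proposition}\label{prop:transport}
For $z\in\overline{\mathcal D_\kappa}$,
\begin{equation}\label{eq:transport}
 \norm q_{H^{-1/2}(B)}\le C\left(P(z)+|z|^{-\frac{2\sigma+1}4}\right).
\end{equation}
\end{proposition}
\begin{proof}
Unmarked norms are those of $L^2(B\times\Sph)$.
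Subtracting the equations for the two fields gives
\[
 d\cdot\nabla\rho=q+r,\qquad r=\frac1{2iz}(-\Delta\rho+V_1\rho+q\rho_2).
\]
Put $Y=\norm{|D|^{-1/2}(\mathbf1_Bq)}_{L^2(\R^3)}$, which dominates the left side of \eqref{eq:transport}.
By the Fourier slice theorem, $Y$ is a constant multiple of the $L^2$ norm of the X-ray transform of $\mathbf1_Bq$.
Integrating the equation along complete chords of $B$ therefore gives $Y\le C(P(z)+\norm r)$.

Now integrate from the entry point of a chord to a point $x\in B$.
The contribution of $q$ is $\int_0^{2R}(\mathbf1_Bq)(x-td)\dd t$.
Its Fourier multiplier is bounded by $C\ip{d\cdot\xi}^{-1}$, whose square has mean at most $C/|\xi|$ on $\Sph$.
Thus $\norm\rho\le C(P(z)+\norm r+Y)$.
With $Z=Y+\norm\rho$, we have shown
\[
 Z\le C(P(z)+\norm r).
\]

By \eqref{eq:apriori}, $Z\le C$, and $\rho_2$ is uniformly bounded because $H^2(B)\subset L^\infty(B)$.
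Put $\vartheta=4/(2\sigma+1)\in(0,1)$.
Interpolation with the bounds for $\rho$ in $L^2(\Sph;H^{\sigma+1/2}(B))$ and for $q$ in $H^\sigma(B)$ gives
\[
 \norm\rho_{L^2(\Sph;H^2(B))}\le CZ^{1-\vartheta},\qquad
 \norm q_{L^2(B)}\le CY^{\frac{2\sigma}{2\sigma+1}}\le CZ^{1-\vartheta}.
\]
Hence $Z\le CP(z)+C|z|^{-1}Z^{1-\vartheta}$.
Young's inequality gives $Z\le C(P(z)+|z|^{-1/\vartheta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The trace of $\rho$ is a bounded holomorphic function on $\mathcal D_\kappa$ with values in $L^2(\partial B\times\Sph)$.
It is continuous up to the boundary, and $P\le2\delta$ on $[K_0,K]$.
We continue it as in \cite{QXZ}.
The map $z\mapsto z+\kappa^2/z$ takes $\mathcal D_\kappa$ conformally onto the upper half-plane.
It takes $[K_0,K]$ to a subinterval of $[0,2K]$ of length at least $cK$.
For $A\ge K$, it takes $iA$ to a point of $i[\frac34A,A]$.
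The harmonic measure of $[K_0,K]$ at $iA$ is thus at least $c_1K/A$, and the two-constants theorem gives
\[
 P(iA)\le Ce^{-c_1KL/A},\qquad A\ge K.
\]
Set $A=c_1\vartheta/\Lambda$.
If $A\ge K$, then $P(iA)\le C(e+KL)^{-1/\vartheta}\le C\Lambda^{1/\vartheta}$, and we use \eqref{eq:transport} at $z=iA$.
If $A<K$, we use it at $z=K$.
In both cases $\norm q_{H^{-1/2}(B)}\le C(\delta+\Lambda^{1/\vartheta})$.
Apply \eqref{eq:interp} with $t=\frac12$.
\end{proof}

\subsection{Uniqueness from an arc}
\begin{proof}[Proof of Theorem~\ref{thm:arc}]
For $V\in\cV_{m,Q}$, consider $T_{z,d}f=\cG_{z,d}(Vf)$ on the space of bounded continuous functions.
Its kernel is dominated by $|V(y)|/|x-y|$.
Since $m>2$, the integral of this majorant is bounded and tends to zero as $|x|\to\infty$.
It follows that $T_{z,d}$ is compact, norm continuous for $\operatorname{Im}z\ge0$, and holomorphic for $\operatorname{Im}z>0$.
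Also $\sup_d\norm{T_{iA,d}}\to0$ as $A\to\infty$.

For $k>0$, a null vector of $I+T_{k,d}$, multiplied by $e^{ikx\cdot d}$, is a null vector of $I+R_0(k)V$ in $L^{2,-p}$, and so it vanishes.
By the analytic Fredholm theorem, $a=-(I+T_{z,d})^{-1}T_{z,d}1$ is meromorphic in the upper half-plane.
It extends continuously to $(0,\infty)$, where it equals $e^{-ikx\cdot d}u_V^s$.
Schwarz reflection across $I$ and the identity theorem show that the functions $a$ for $V_1$ and $V_2$ agree at $x\in\Gamma$ and $z=iA$, for all $d$ and all large $A$.

In polar coordinates,
\[
 2A\,T_{iA,d}f(x)=\int_0^\infty\!\!\int_{\Sph}2Ar\,e^{-Ar(1-\theta\cdot d)}(Vf)(x-r\theta)\dd\mu(\theta)\dd r.
\]
The kernel $2te^{-t(1-\theta\cdot d)}$ has mass $1-e^{-2t}$ and is an approximate identity on $\Sph$ as $t\to\infty$.
We have $-a=T_{iA,d}(1+a)$ and $\sup_d\norm a_\infty\to0$.
Integrate $-2Aa$ against $g\in C(\Sph)$ and let $A\to\infty$.
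Dominated convergence, followed by subtraction of the two limits, gives
\begin{equation}\label{eq:cone}
 \int_{\R^3}q(x-y)\,g(y/|y|)\,|y|^{-2}\dd y=0,\qquad x\in\Gamma.
\end{equation}

For $h\in C^\infty(\Sph)$, the inverse Fourier transform $\mathcal K_h$ of $h(\xi/|\xi|)/|\xi|$ is homogeneous of degree $-2$ and smooth away from the origin.
Thus the continuous function $\mathcal K_h*q$ vanishes on $\Gamma$.
Since $q\in L^2$, the function
\[
 G(t,\theta)=\int_0^\infty e^{it\lambda}\widehat q(\lambda\theta)\lambda\dd\lambda
\]
belongs to $L^2(\R\times\Sph)$.
For almost every $\theta$, it lies in the Hardy space of the upper half-plane in $t$.
Let $q_j$ be mollifications of $q$, with corresponding functions $G_j$.
Then $G_j\to G$ in $L^2$, $\mathcal K_h*q_j\to0$ uniformly on $\Gamma$, and
\[
 \mathcal K_h*q_j(x)=c\int_{\Sph}h(\theta)G_j(x\cdot\theta,\theta)\dd\mu(\theta).
\]

Parametrize a piece of $\Gamma$ by $\gamma(t)$, $|t|<t_0$, and fix $\theta_0$ with $\gamma'(0)\cdot\theta_0\ne0$.
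After shrinking $t_0$, the maps $t\mapsto\gamma(t)\cdot\theta$ are uniformly bi-Lipschitz for $\theta$ in a neighborhood $O$ of $\theta_0$.
Hence $G_j(\gamma(t)\cdot\theta,\theta)\to G(\gamma(t)\cdot\theta,\theta)$ in $L^2((-t_0,t_0)\times O)$.
The limit is orthogonal to all products $\psi(t)h(\theta)$ of test functions, so it is zero.
For almost every $\theta\in O$, the Hardy function $G(\cdot,\theta)$ vanishes on an interval, and therefore identically.
Since almost every $\theta_0$ is admissible, $\widehat q=0$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
The potentials below have the form $V=c_0N^{-s}\operatorname{Re}\psi_N$.
Here $N\ge1$, $\psi_N$ is supported in $B_{R/2}$, and $|\partial^\alpha\psi_N|\le C_\alpha N^{|\alpha|}$.
For a small fixed $c_0>0$, they satisfy the a priori bounds of Theorem~\ref{thm:main}, and $\norm{R_0(k)V}_{L^2(B)\to L^2(B)}\le\frac12$ for all $k>0$.
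On $\overline B$, the operator $U_V^s=U_V-\cH$ satisfies
\begin{equation}\label{eq:born}
 U_V^s=-R_0VU_V=-R_0(I+VR_0)^{-1}V\cH=-(I+R_0V)^{-1}R_0V\cH.
\end{equation}

We have $\cH(k)Y_{\ell n}=i^\ell j_\ell(k|x|)Y_{\ell n}$ for spherical harmonics $Y_{\ell n}$.
For $|x|>|y|$, the kernel of $R_0(k)$ is $ik\sum h_\ell(k|x|)j_\ell(k|y|)Y_{\ell n}(x/|x|)\overline{Y_{\ell n}(y/|y|)}$.
The standard formulas in \cite[\S\S10.14, 10.49]{DLMF} give, for $t>0$,
\begin{equation}\label{eq:bessel}
 |j_\ell(t)|\le\frac{t^\ell}{(2\ell+1)!!},\qquad|h_\ell(t)|\le\frac{(2\ell-1)!!\,e^t}{t^{\ell+1}},
\end{equation}
and show that $t|h_\ell(t)|$ is nonincreasing.
The last property implies
\begin{equation}\label{eq:trace}
 \norm{R_0(k)f}_{L^2(\partial B)}^2\le\frac2R\norm{R_0(k)f}_{L^2(B)}^2
 \qquad\text{if }\operatorname{supp}f\subset B_{R/2}.
\end{equation}
Theorem~\ref{thm:lower} follows by taking the larger of the two lower bounds constructed next.

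\subsection{The remainder term}
Let $\varphi$ be the azimuthal angle.
Choose a real nonzero $\chi\in C_c^\infty(B_{R/2})$ which is independent of $\varphi$ and vanishes near the axis.
For an integer $N$, put
\[
 V_1=c_0N^{-s}\chi\cos(N\varphi),\qquad V_2=-V_1.
\]
Then $\norm q_{L^2(B)}\ge cN^{-s}$.
Regard $U_{V_j}(k)$ as maps into $L^2(\partial B)$, and let $\Pi$ project onto spherical harmonics of degree less than $N/2$.

The operator $U_{V_1}$ commutes with rotation by $2\pi/N$, so it couples two azimuthal orders only if their difference is a multiple of $N$.
Hence $\Pi U_{V_1}\Pi$ preserves the azimuthal order and commutes with all rotations about the axis.
Since $V_2$ is the rotation of $V_1$ by $\pi/N$, we obtain $\Pi(U_{V_1}-U_{V_2})\Pi=0$.

Use the first formula in \eqref{eq:born} for $(I-\Pi)U_{V_j}^s$ and the second for $U_{V_j}^s(I-\Pi)$.
By \eqref{eq:bessel}, their squared Hilbert--Schmidt norms are at most
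\[
 C\sum_{\ell\ge N/2}(2\ell+1)\bigl(k^2|h_\ell(kR)|^2+1\bigr)\sup_{r\le R/2}|j_\ell(kr)|^2
 \le Ce^{2kR}\sum_{\ell\ge N/2}(2\ell+1)4^{-\ell}.
\]
Thus $\eps\le\eps_2\le CKNe^{KR}2^{-N/2}$.
This is at most $\delta$ for $N=\lceil C'(K+\log\frac1\delta)\rceil$ with $C'$ large, which gives the second term in \eqref{eq:lower}.

\subsection{The noise term}
Write $x=(x',x_3)$ and put
\[
 \psi_N(x)=\chi_1(x')\zeta(x_3),\qquad\zeta(t)=\chi_2(t)\exp(iNe^t),
\]
where $\chi_1,\chi_2$ are real nonzero cutoffs whose product is supported in $B_{R/2}$.
Van der Corput's lemma and integration by parts give a constant $b\in(0,1)$ such that
\begin{equation}\label{eq:chirp}
 |\widehat\zeta(\lambda)|\le CN^{-1/2}\quad(\lambda\in\R),\qquad
 |\widehat\zeta(\lambda)|\le C_j(N+|\lambda|)^{-j}\quad(\lambda\notin[bN,N/b]),
\end{equation}
for every $j$.

\begin{lemma}\label{lem:chirp}
For $k\ge K_0$ and $N\ge1$,
\[
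 \norm{R_0(k)\psi_N\cH(k)}_{L^2(\Sph)\to L^2(B)}\le CN^{-3/2}k^{-1}.
\]
The same holds with $\overline{\psi_N}$ in place of $\psi_N$.
\end{lemma}

The proof is in Appendix~\ref{app:chirp}.
Take $V_1=c_0N^{-s}\operatorname{Re}\psi_N$ and $V_2=0$, so that $\norm q_{L^2(B)}\ge cN^{-s}$ for large $N$.
By \eqref{eq:trace}, the last formula in \eqref{eq:born}, and Lemma~\ref{lem:chirp}, we have $\eps\le CN^{-s-3/2}$ for every $K$.
The choice $N=C'\delta^{-2/(2s+3)}$ gives the first term in \eqref{eq:lower}.
Using the second bound in \eqref{eq:mult} instead of Lemma~\ref{lem:chirp}, we obtain
\[
 \eps_2\le C\norm{|D|^{-1/2}V_1}_{L^2}\le CN^{-s-1/2}.
\]
The choice $N=C'\delta^{-2/(2s+1)}$ completes the proof of Theorem~\ref{thm:lower}.\qed

\section{Further discussion}\label{sec:discussion}
The optimal modulus is not determined here when $\delta$ is much smaller than $e^{-K}$.
For fixed $K$ and an integer $s\ge2$, Theorems~\ref{thm:lower} and~\ref{thm:log} place the modulus for $\eps_2$ in the class $C^s_m$ between constant multiples of
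\[
 L^{-s}\qquad\text{and}\qquad(L/\log L)^{-s/2}.
\]
The identity \eqref{eq:green} needs real wavenumbers, and we have no substitute that removes the exterior exactly at complex ones.
For $\eps_2$, the noise exponent $\frac{2s}{2s+1}$ and the remainder $K^{-s}$ are each optimal, but we obtain them in different inequalities.

The arc in Theorem~\ref{thm:arc} cannot be replaced by one point.
For radial $V$, the value $u_V(0,k,d)$ is the reciprocal of the $s$-wave Jost function.
Changing the norming constant of a bound state changes $V$ and preserves that function \cite{CS}.

Our results concern near-field data.
They do not settle whether far-field data on a band determine an arbitrary Schwartz potential, the question from \cite{FSU} recalled in \cite{QXZ}.

\appendix
\section{Field and eigenfunction estimates}\label{app:fields}
\begin{proof}[Proof of Lemma~\ref{lem:complex}]
Fix $\frac12<p<\min\{\frac m2,m-\frac32\}$.
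We claim that, for $\operatorname{Im}z\ge0$ and $|z|\ge1$,
\begin{align}
 \norm{\cG_{z,d}f}_{L^{2,-p}}&\le C|z|^{-1}\norm f_{L^{2,p}},\label{eq:G1}\\
 \norm{\cG_{z,\cdot}f}_{L^2(\Sph;H^{1/2}(B))}&\le C|z|^{-1}\norm f_{L^{2,p}},\label{eq:G2}\\
 \norm{\cG_{z,d}f}_{H^1(B)}&\le C\norm f_{L^{2,p}}.\label{eq:G3}
\end{align}
For real $z=k$, we have $\cG_{k,d}=e^{-ikx\cdot d}R_0(k)e^{ikx\cdot d}$, so \eqref{eq:G1} follows from \eqref{eq:agmon}.
For $0<|k|\le1$, scaling from $|k|=1$ gives the same bound with $k^{-2}$ in place of $|k|^{-1}$.
If $f$ is supported in $B_{\varrho-R}$, then \eqref{eq:mult} and $\dot H^{1/2}(\R^3)\subset H^{1/2}(B)$ bound the left side of \eqref{eq:G2} by $C\varrho^{1/2}|k|^{-1}\norm f_{L^2}$.
Summing over dyadic shells proves \eqref{eq:G2} for all real $k\ne0$.

Now let $f$ have compact support.
Pair $\frac{z^2}{z+i}\cG_{z,d}f$ with a compactly supported function in the case of \eqref{eq:G1}, and with an element of the dual space in the case of \eqref{eq:G2}.
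The result is holomorphic in the upper half-plane, continuous up to the boundary, and of polynomial growth.
The Phragm\'en--Lindel\"of principle extends its bound from the real axis.
Density proves \eqref{eq:G1} and \eqref{eq:G2}.
The bound \eqref{eq:G3} follows from \eqref{eq:G1} and the Caccioppoli inequality for $-\Delta-2iz\,d\cdot\nabla$.

For compactly supported $f$, we have $|\cG_{z,d}f|\le|f|*(4\pi|x|)^{-1}\in L^{2,-p}$.
Dominated convergence and density show that $\cG_{z,d}:L^{2,p}\to L^{2,-p}$ is strongly continuous in $(z,d)$ and holomorphic for $\operatorname{Im}z>0$, $|z|>1$.

Let $X_\pm$ consist of the functions whose derivatives up to order $\sigma$ lie in $L^{2,\pm p}$.
Then $V\in X_+$, and multiplication by $V$ maps $X_-$ boundedly into $X_+$.
Since $\cG_{z,d}$ commutes with derivatives, a Neumann series gives the solution for $|z|\ge\kappa$, with $\norm a_{X_-}\le C|z|^{-1}$.
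It also gives continuity and holomorphy.
For real $z$ the equation is the modulated Lippmann--Schwinger equation.
Finally, for $|\alpha|\le\sigma$,
\[
 \partial^\alpha a=-\cG_{z,d}\partial^\alpha V-\cG_{z,d}\partial^\alpha(Va).
\]
Apply \eqref{eq:G2} to the first term and \eqref{eq:G3} to the second to obtain \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eigen}]
Let $f=\sum_{\omega_n\le A}c_n\phi_n$ with $\sum|c_n|^2=1$.
The embedding $H^1\subset L^6$ and the Dirichlet $H^2$ estimate give $\norm f_{L^6}\le CA$ and $\norm f_{W^{1,6}}\le CA^2$.
The function $(-\Delta+W)f$ lies in the same span and has $L^2$ norm at most $A^2$.
The Dirichlet $W^{2,6}$ estimate therefore gives $\norm f_{W^{2,6}}\le CA^3$.
From $\norm g_\infty^2\le C\norm g_{L^6}\norm g_{W^{1,6}}$ we obtain $\norm f_\infty^2\le CA^3$ and $\norm{\nabla f}_\infty^2\le CA^5$.
Taking the supremum over $(c_n)$ at a fixed point proves the first two bounds.
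Rellich's identity gives the third:
\[
 R\int_{\partial B}|\partial_\nu\phi_n|^2
 =2\int_B(x\cdot\nabla\phi_n)\Delta\phi_n-\int_B|\nabla\phi_n|^2
 \le3\omega_n^2+2\int_BW\phi_n\,x\cdot\nabla\phi_n.\qedhere
\]
\end{proof}

\section{The oscillatory example}\label{app:chirp}
\begin{proof}[Proof of Lemma~\ref{lem:chirp}]
For $k\ge N^{3/2}$, the bound $Ck^{-2}$ from \eqref{eq:agmon} suffices.
Let $K_0\le k\le N^{3/2}$.
In $B$, the function $R_0(k)\psi_N\cH(k)g$ agrees with the function whose Fourier transform is
\[
 \fm_{k,2R}(\xi)\int_{\Sph}\widehat\chi_1(\xi'-kd')\,\widehat\zeta(\xi_3-kd_3)\,g(d)\dd\mu(d).
\]
Put $t=kd_3$, $\lambda=\xi_3-t$, and $w=\ip{\xi'-kd'}$.
Then $|\xi|^2-k^2=\lambda(2t+\lambda)+O(kw^2)$.
By \eqref{eq:mult} and the rapid decay of $\widehat\chi_1$,
\[
 |\fm_{k,2R}(\xi)\widehat\chi_1(\xi'-kd')|\le\frac{Cw^{-4}}{|\lambda(2t+\lambda)|+k}.
\]
Apply the Cauchy--Schwarz inequality in $d$ with weight $w^{-4}$, and integrate in $\xi_3$ and then in $\xi'$.
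The squared operator norm is at most
\begin{equation}\label{eq:schur}
 C\sup_{\xi'}\int_{\Sph}w^{-4}I(kd_3)\dd\mu(d),\qquad
 I(t)=\int_\R\frac{|\widehat\zeta(\lambda)|^2}{(|\lambda(2t+\lambda)|+k)^2}\dd\lambda.
\end{equation}
By \eqref{eq:chirp}, $I(t)\le CN^{-2}k^{-1}$ for all $t$, and $I(t)\le CN^{-4}$ for $|t|\le bN/4$.

Projecting each hemisphere onto the $d'$ plane gives
\[
 \int_{|d_3|\ge\tau}w^{-4}\dd\mu\le\frac C{\tau k^2},\qquad\tau>0.
\]
For $k\ge2$, the mean of $w^{-4}$ over a circle of latitude with $|d_3|\le k^{-1/2}$ is at most $C/k$.
Together with the preceding bound for $\tau=k^{-1/2}$, this gives $\int_{\Sph}w^{-4}\dd\mu\le Ck^{-3/2}$.
The latter is trivial for $k\le2$.
Splitting \eqref{eq:schur} at $|d_3|=bN/(4k)$, we bound it by
\[
 \frac C{N^2k}\cdot\frac1{Nk}+\frac C{N^4k^{3/2}}\le\frac C{N^3k^2}.
\]
For $\overline{\psi_N}$, replace $(t,\lambda)$ by $(-t,-\lambda)$.
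\end{proof}

\end{document}
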